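\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Optimal coupling rates and gradient estimates\\ for L\'evy processes from bounds on the symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best coupling rate and the best gradient estimate that follow from bounds $f(|\xi|)\le\Re\Phi(\xi)\le g(|\xi|)$ on the symbol of a L\'evy process. The functions $f$ and $g$ need not be comparable, and neither scaling nor symmetry is assumed. In particular, the lower bound $\Re\Phi(\xi)\ge c|\xi|^\alpha$, $0<\alpha<2$, does not imply the gradient estimate $t^{-1/\alpha}$; the sharp order is $t^{-1/\alpha}(\log(1/t))^{1/\alpha-1/2}$. The proof rests on dimension-free estimates for shifts of infinitely divisible distributions.

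\medskip\noindent\emph{Keywords:} coupling; gradient estimates; infinitely divisible distribution; L\'evy process; symbol.
\end{abstract}

\section{Introduction and main results}

Let $X_t$ be a L\'evy process on $\R^d$ with symbol $\Phi$, so that $\E e^{i\xi\cdot X_t}=e^{-t\Phi(\xi)}$. A drift and a Gaussian part are allowed. We write $P_t$ for the semigroup, $P_t(x,\cdot)$ for the transition function, and
\[
\Delta_t(x,y):=\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}=\sup_{\|u\|_\infty\le1}|P_tu(x)-P_tu(y)|.
\]
The process has the \emph{coupling property} if and only if $\Delta_t(x,y)\to0$ as $t\to\infty$ for all $x,y$. By \cite[Theorem 4.1]{SW}, this happens exactly when the law of some $X_t$ has a non-zero absolutely continuous part. Put $|\nabla u(x)|:=\limsup_{y\to x}|u(y)-u(x)|/|y-x|$. Then the \emph{gradient estimate} $\|\nabla P_tu\|_\infty\le M\|u\|_\infty$, $u\in B_b(\R^d)$, is equivalent to $\Delta_t(x,y)\le M|x-y|$ for all $x,y$. Testing with exponentials gives the lower bound
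\begin{equation}\label{fourier}
\Delta_t(x,y)\ge|e^{i\xi\cdot(x-y)}-1|\,e^{-t\Re\Phi(\xi)},\qquad\xi\in\R^d.
\end{equation}

Schilling, Sztonyk and Wang \cite[Theorems 1.1 and 3.1]{SSW} proved that
\begin{equation}\label{ssw}
\Delta_t(x,y)\le C|x-y|\,f^{-1}(1/t)\qquad\text{for large }t
\end{equation}
under three main assumptions: the two-sided comparison $\Re\Phi(\xi)\asymp f(|\xi|)$ near zero, a doubling condition for $f^{-1}$, and the Hartman--Wintner condition $\liminf_{|\xi|\to\infty}\Re\Phi(\xi)/\log|\xi|>0$. Their Theorem 1.3 contains the counterpart for small $t$. They can dispense with the upper bound on $\Re\Phi$ only if $\Phi-cf$ is itself a symbol \cite[Remark 1.2(2)]{SSW}. Our aim is to remove all three assumptions and to find the optimal rate.

By a \emph{pair of profiles} we mean two increasing bijections $f\le g$ of $[0,\infty)$. We consider the condition
\begin{equation}\label{H}
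f(|\xi|)\le\Re\Phi(\xi)\le g(|\xi|).
\end{equation}
The upper bound is no restriction, since one can always take $g=f+\varphi$ with $\varphi(r):=\sup_{|\xi|\le r}\Re\Phi(\xi)$. Set $\kappa:=24(d+4)$ and
\begin{equation}\label{KG}
\begin{aligned}
K(t)&:=\inf\bigl\{K\ge1:\ f^{-1}(\kappa k/t)\le e^k\,g^{-1}(k/t)\ \text{ for all }k\ge K\bigr\},\\
\Gamma(t)&:=\frac{f^{-1}(\kappa K(t)/t)}{\sqrt{K(t)}}.
\end{aligned}
\end{equation}
If $f(r)/\log r\to\infty$ as $r\to\infty$, then $K(t)$ is finite for every $t>0$.

\begin{theorem}\label{th1}
Let $f\le g$ be a pair of profiles.

\textup{(i)} If \eqref{H} holds on $\R^d$, then for every $t>0$ with $K(t)<\infty$, all $x,y\in\R^d$ and all $u\in B_b(\R^d)$,
\[
\Delta_t(x,y)\le50\,|x-y|\,\Gamma(t),\qquad\|\nabla P_tu\|_\infty\le50\,\|u\|_\infty\Gamma(t).
\]

\textup{(ii)} Suppose that $X_t$ has the coupling property and that \eqref{H} holds in some neighbourhood of zero. Let the profiles be continued in such a way that $\liminf_{r\to\infty}f(r)/\log r>0$. Then $K(t)=o(t)$ as $t\to\infty$, and there is $t_1>0$ such that
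\[
\Delta_t(x,y)\le50\,(1+|x-y|)\,\Gamma(t),\qquad t\ge t_1,\quad x,y\in\R^d.
\]
\end{theorem}

The next theorem shows that $\Gamma$ is the right rate, up to replacing $f$ by a constant multiple. Its monotonicity assumption mirrors the inequality $\Re\Phi(n\xi)\le n^2\Re\Phi(\xi)$, $n\in\mathbb N$, which every symbol satisfies.

\begin{theorem}\label{th2}
Let $f\le g$ be a pair of profiles such that $f(r)/r^2$ and $g(r)/r^2$ are non-increasing.

\textup{(i)} There is $c=c(d)>0$ such that, for every $t>0$ with $K(t)<\infty$, some symmetric L\'evy process satisfies $cf(|\xi|)\le\Phi(\xi)\le g(|\xi|)$ on $\R^d$ and
\begin{equation}\label{low}
\Delta_t(x,y)\ge c\,|x-y|\,\Gamma(t)\qquad\text{whenever }|x-y|\le1/\Gamma(t).
\end{equation}

\textup{(ii)} Suppose that $t_n\to0$ and $K(t_n)<\infty$, or that $t_n\to\infty$ and $K(t_n)=o(t_n)$. Then there are $c>0$ and a single symmetric L\'evy process with $cf(|\xi|)\le\Phi(\xi)\le g(|\xi|)$ for which \eqref{low} holds along a subsequence of $(t_n)$.

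If $f(r)=o(r^2)$ as $r\to\infty$, these processes have no Gaussian part.
\end{theorem}

\begin{remark}
(1) In the situation of \eqref{ssw} we may take $g$ to be a multiple of $f$, and doubling gives $f^{-1}(\kappa s)\le Cg^{-1}(s)$ for $s\le\eta$, say. The inequality in \eqref{KG} then holds for $\log C\le k\le\eta t$. For large $t$ it also holds for $k\ge\eta t$, because $K(t)=o(t)$. So $K(t)$ is bounded and $\Gamma(t)\asymp f^{-1}(1/t)$. The same is true as $t\to0$ if comparability and doubling hold at infinity. Under the Hartman--Wintner condition $\Re\Phi$ vanishes only at zero, so local bounds extend to global profiles. Thus Theorem~\ref{th1}(i) contains both main theorems of \cite{SSW}.

(2) In Theorem~\ref{th1}(ii) the Hartman--Wintner condition is replaced by the coupling property, which is necessary. Compound Poisson processes are now included, and they show that $1+|x-y|$ cannot be replaced by $|x-y|$.

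(3) Taking $|\xi|=e^{-K(t)}\Gamma(t)$ in \eqref{fourier}, we see that \emph{every} process in Theorem~\ref{th1}(i) satisfies \eqref{low} with $c=\frac12e^{-2K(t)}$. If $K(t)$ is unbounded, we claim optimality only in the worst-case sense of Theorem~\ref{th2}.
\end{remark}

Our method also gives directional bounds, which need no radial comparison and do not depend on the dimension.

\begin{theorem}\label{th3}
For every L\'evy process, $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{gen}
\Delta_t(x,y)^2\le4\,\frac{\int|(x-y)\cdot\xi|^2e^{-t\Re\Phi(\xi)/2}\,d\xi}{\int e^{-3t\Re\Phi(\xi)/2}\,d\xi},
\end{equation}
and for every symmetric L\'evy process,
\begin{equation}\label{sym}
\Delta_t(x,y)^2\le\frac{\int|(x-y)\cdot\xi|^2e^{-t\Phi(\xi)}\,d\xi}{\int e^{-t\Phi(\xi)}\,d\xi},
\end{equation}
provided that the respective denominator is finite.
\end{theorem}

We do not know whether a bound with equal exponents, as in \eqref{sym}, holds up to constants without symmetry. The following two examples lie outside the scope of \eqref{ssw}.

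\begin{example}\label{ex1}
Let $0<\alpha<2$.

(a) If $\Re\Phi(\xi)\ge c|\xi|^\alpha$ for large $|\xi|$, then
\[
\|\nabla P_tu\|_\infty\le C\,t^{-1/\alpha}\bigl(\log(1/t)\bigr)^{1/\alpha-1/2}\|u\|_\infty\qquad\text{for small }t.
\]

(b) If $X_t$ has the coupling property, $\Re\Phi(\xi)\ge c|\xi|^\alpha$ near zero, and $\E|X_1|^\beta<\infty$ for some $\beta>0$, then
\[
\Delta_t(x,y)\le C(1+|x-y|)\,t^{-1/\alpha}(\log t)^{1/\alpha-1/2}\qquad\text{for large }t.
\]

(c) Each of these two rates is attained, along a sequence of times, by a symmetric pure jump process. Without the moment assumption in (b), the estimate $\Delta_t(x,y)=O(t^{-p})$ can fail for any given $p>1/2$. Recall that $p=1/2$ is valid for every process with the coupling property \cite[Theorem 4.1]{SW}.
\end{example}

\begin{example}\label{ex2}
If $X_t$ has the coupling property and $\Re\Phi(\xi)\asymp(\log(1/|\xi|))^{-\gamma}$ near zero, with $\gamma>0$, then for $x\ne y$
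\[
-\log\Delta_t(x,y)\asymp t^{1/(1+\gamma)}\qquad\text{as }t\to\infty.
\]
\end{example}

Let us comment on earlier work. The method of \cite{SSW}, developed further by Kaleta and Sztonyk \cite{KS}, requires bounds of the form $\int|\xi|^me^{-t\Re\Phi(\xi)}d\xi\le C\varphi^{-1}(1/t)^{m+d}$. Grzywny and Szczypkowski \cite[Section 3]{GS} showed that conditions of this kind already force $\Re\Phi(\xi)\asymp\varphi(|\xi|)$ and a lower scaling property. Other results use a lower bound on the L\'evy measure \cite{BSW,W}, or isotropy and unimodality \cite{KR}. For the passage from gradient estimates to Schauder estimates see \cite{Ku}.

We use a different method, assembled from classical ideas. These are the Hilbert space realization of a symbol \cite{PS}, coherent states \cite{Ba}, and equivariant estimation of a shift in the sense of Pitman \cite{Pi} and Holevo \cite{Ho}. The proof of \eqref{sym} uses Ginibre's duplication of variables \cite{Gi}. That bound is closely related to the correlation inequalities of Regev and Stephens-Davidowitz \cite{RS} for lattices and of Price \cite{Pr} for finite Abelian groups.

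Section~\ref{s2} contains the estimates for a single infinitely divisible law. In Section~\ref{s3} we deduce the upper bounds, construct the extremal processes and verify the examples.

\section{Shifts of infinitely divisible distributions}\label{s2}

For a probability measure $\mu$ on $\R^d$ put $\widehat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$ and $\Delta(\mu,v):=\|\delta_v*\mu-\mu\|_{\var}$. This quantity is subadditive in $v$, does not increase under convolution, and is lower semicontinuous under weak convergence of $\mu$.

\begin{proposition}\label{prop}
Let $\mu$ be infinitely divisible, $\widehat\mu=e^{-\Phi}$, $\psi=\Re\Phi$ and $v\ne0$. Assume that $D:=\int e^{-3\psi/2}\,d\xi<\infty$.

\textup{(i)} We have $\Delta(\mu,v)^2\le4D^{-1}\int(v\cdot\xi)^2e^{-\psi(\xi)/2}\,d\xi$.

\textup{(ii)} If $k\ge1$ and $r>0$ satisfy
\begin{equation}\label{hyp}
\int e^{-\psi(\xi)/4}\,d\xi\le e^kD,\qquad
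\int_{|v\cdot\xi|>r}\Bigl(\frac{v\cdot\xi}r\Bigr)^4e^{-\psi(\xi)/4}\,d\xi\le e^{-2k}D,
\end{equation}
then $\Delta(\mu,v)\le100\,r/\sqrt k$.

\textup{(iii)} If $\Phi$ is real and $e^{-\Phi}$ is integrable, then $\Delta(\mu,v)^2\le\int(v\cdot\xi)^2e^{-\Phi}d\xi\big/\int e^{-\Phi}d\xi$.
\end{proposition}

The factor $1/\sqrt k$ in (ii) is what makes Theorem~\ref{th1} optimal. We start with a lemma that turns the $L^1$ problem into an $L^2$ problem.

\begin{lemma}\label{wave}
Let $\mu$ be a probability measure, $\lambda$ a finite measure on an auxiliary space, and $G_z(\xi)$ a function in $L^2(\lambda(dz)\,d\xi)$ such that
\[
\iint G_z(\xi+\zeta)\overline{G_z(\xi)}\,d\xi\,\lambda(dz)=\widehat\mu(\zeta),\qquad\zeta\in\R^d.
\]
Then, for every measurable real function $T$,
\[
\Delta(\mu,v)^2\le4\iint|v\cdot\xi-T(z)|^2|G_z(\xi)|^2\,d\xi\,\lambda(dz).
\]
\end{lemma}

\begin{proof}
Let $q_z(x)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}G_z(\xi)\,d\xi$, in the $L^2$ sense. By Plancherel's theorem, $p:=\int|q_z|^2\lambda(dz)$ has Fourier transform $\widehat\mu$, so $p$ is the density of $\mu$. Moreover,
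\[
|p(x-v)-p(x)|\le\int|q_z(x-v)-e^{iT(z)}q_z(x)|\,\bigl(|q_z(x-v)|+|q_z(x)|\bigr)\,\lambda(dz).
\]
We integrate in $x$ and apply the Cauchy--Schwarz inequality and Plancherel's theorem. This gives $\Delta(\mu,v)^2\le4\iint|e^{iv\cdot\xi}-e^{iT(z)}|^2|G_z(\xi)|^2d\xi\,\lambda(dz)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Step 1. Reduction.} It suffices to treat symbols of the form
\begin{equation}\label{fin}
\Phi(\xi)=\frac\varepsilon2|\xi|^2+\sum_{j=1}^Nc_j(1-e^{i\xi\cdot y_j}),\qquad\varepsilon,c_j>0,
\end{equation}
provided that we allow an extra factor $2$ on the right-hand sides of \eqref{hyp}. Indeed, any $\Phi$ is the locally uniform limit of the compound Poisson symbols $n(1-e^{-\Phi/n})$, hence of finite sums as in \eqref{fin}. The sums can be taken real if $\Phi$ is real. Add $\varepsilon|\xi|^2/2$, pass to the limit in the sums, and then let $\varepsilon\to0$. All integrals in the statement converge, first by dominated and then by monotone convergence, and $\Delta(\cdot,v)$ is lower semicontinuous.

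\emph{Step 2. A Gaussian estimation problem.} Let $n=d+N$, let $\langle a,b\rangle=\sum a_j\overline{b_j}$ on $\C^n$, and define
\[
\theta(\xi):=\bigl(\sqrt\varepsilon\,\xi,\ \sqrt{c_1}(e^{i\xi\cdot y_1}-1),\dots,\sqrt{c_N}(e^{i\xi\cdot y_N}-1)\bigr)\in\C^n.
\]
Direct computation gives
\begin{equation}\label{coc}
\langle\theta(\xi),\theta(\eta)\rangle=\Phi(\xi)+\overline{\Phi(\eta)}-\Phi(\xi-\eta),\qquad|\theta(\xi)-\theta(\eta)|^2=2\psi(\xi-\eta).
\end{equation}
The isometries $U_\eta z:=\theta(\eta)+\operatorname{diag}(1,\dots,1,e^{i\eta\cdot y_1},\dots,e^{i\eta\cdot y_N})z$ satisfy $U_\eta\theta(\xi)=\theta(\xi+\eta)$. Call a measurable $T:\C^n\to\R$ \emph{equivariant} if $T(U_\eta z)=T(z)+v\cdot\eta$ for all $z$ and $\eta$. Let $Z$ have the law $\lambda(dz)=\pi^{-n}e^{-|z|^2}dz$ on $\C^n$. We claim that
\begin{equation}\label{est}
\Delta(\mu,v)^2\le4\,\E\,T(Z)^2\qquad\text{for every equivariant }T.
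\end{equation}

Put $F_z(\xi)=\exp(\langle\theta(\xi),z\rangle-\Phi(\xi))$. Since $\E\exp(\langle a,Z\rangle+\overline{\langle b,Z\rangle})=e^{\langle a,b\rangle}$, we get from \eqref{coc}
\[
\int F_z(\xi+\zeta)\overline{F_z(\xi)}\,\lambda(dz)=e^{-\Phi(\zeta)},\qquad
|F_z(\xi)|^2\lambda(dz)=\pi^{-n}e^{-|z-\theta(\xi)|^2}dz.
\]
The last measure is the law of $U_\xi Z$. Hence $\int|v\cdot\xi-T(z)|^2|F_z(\xi)|^2\lambda(dz)=\E\,T(Z)^2$ for each $\xi$. Let $\chi$ be the square root of the centred normal density with covariance $M^2I$, so that $\int\chi(\xi+\zeta)\chi(\xi)\,d\xi=e^{-|\zeta|^2/(8M^2)}$. Lemma~\ref{wave} with $G_z=\chi F_z$ proves \eqref{est} for the law with Fourier transform $\widehat\mu(\zeta)e^{-|\zeta|^2/(8M^2)}$. Letting $M\to\infty$ proves it for $\mu$.

\emph{Step 3. Proof of \textup{(i)}.} Define probability measures on $\R^d$ by
\[
Q_z(d\xi):=\frac1{J(z)}\,e^{\Re\langle\theta(\xi),z\rangle-\psi(\xi)}\,d\xi,
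\]
where $J(z)$ is the normalizing constant. The density is proportional to $e^{-|z-\theta(\xi)|^2/2}$, and so
\begin{equation}\label{shift}
Q_{U_\eta z}=\delta_\eta*Q_z.
\end{equation}
We will show that
\begin{equation}\label{post}
\E\,Q_Z(d\xi)\le D^{-1}e^{-\psi(\xi)/2}\,d\xi.
\end{equation}
Let $m(d\eta)=D^{-1}e^{-3\psi(\eta)/2}d\eta$, $\theta_*=\int\theta\,dm$ and $\psi_*=\int\psi\,dm$. Jensen's inequality gives
\[
J(z)=D\int e^{\Re\langle\theta,z\rangle+\psi/2}\,dm\ge D\,e^{\Re\langle\theta_*,z\rangle+\psi_*/2}.
\]
From $(1-\cos a)(1-\cos b)\ge0$ we obtain $\psi(\xi+\eta)+\psi(\xi-\eta)\le2\psi(\xi)+2\psi(\eta)$. As $m$ is symmetric, it follows that
\[
|\theta(\xi)-\theta_*|^2\le2\int\psi(\xi-\eta)\,m(d\eta)\le2\psi(\xi)+2\psi_*.
\]
Since $\E e^{\Re\langle a,Z\rangle}=e^{|a|^2/4}$, the density of $\E\,Q_Z$ is at most
\[
D^{-1}\exp\Bigl(\tfrac14|\theta(\xi)-\theta_*|^2-\psi(\xi)-\tfrac12\psi_*\Bigr)\le D^{-1}e^{-\psi(\xi)/2},
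\]
which is \eqref{post}. By \eqref{shift}, $T(z)=\int v\cdot\xi\,Q_z(d\xi)$ is equivariant. Now (i) follows from \eqref{est}, Jensen's inequality and \eqref{post}.

\emph{Step 4. Proof of \textup{(ii)}.} We replace the mean of $Q_z$ by an average of its extreme quantiles, which is less sensitive to $z$. Fix a smooth function $h$ with $h=1$ on $(-\infty,1]$, $h=0$ on $[2,\infty)$ and $|h'|\le2$. With $A_s=\{\xi:v\cdot\xi>s\}$, put
\[
T(z):=\int_\R\Bigl[h\Bigl(-\frac1k\log Q_z(A_s)\Bigr)-\mathbf 1_{\{s<0\}}\Bigr]ds.
\]
The measures $Q_z$ have Gaussian tails, locally uniformly in $z$. So the integrand vanishes for large $|s|$, locally uniformly in $z$, and $T$ is $C^1$ on $\C^n=\R^{2n}$. It is equivariant by \eqref{shift}. Only those $s$ for which
\begin{equation}\label{act}
e^{-2k}\le Q_z(A_s)\le e^{-k}
\end{equation}
contribute to $\nabla T(z)$. For such $s$, both $A_s$ and its complement have measure at least $e^{-2k}$. Markov's inequality therefore gives $|s|\le S(z)$, where
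\[
S(z)^4:=r^4+e^{2k}\int_{|v\cdot\xi|>r}(v\cdot\xi)^4\,Q_z(d\xi).
\]

Next,
\[
\nabla_z\log Q_z(A_s)=\int\theta\,dQ_z(\cdot\,|A_s)-\int\theta\,dQ_z.
\]
Let $Y(z)=\int e^{\psi/4}dQ_z\ge1$. For every set $A$ with $Q_z(A)\ge e^{-2k}$, including $A=\R^d$, Jensen's inequality yields
\[
\Bigl|\int\theta\,dQ_z(\cdot\,|A)\Bigr|^2\le2\int\psi\,dQ_z(\cdot\,|A)\le8\log\frac{Y(z)}{Q_z(A)}\le8\bigl(2k+\log Y(z)\bigr).
\]
Thus $|\nabla_z\log Q_z(A_s)|^2\le32(2k+\log Y)$ under \eqref{act}, and
\[
|\nabla T|^2\le\Bigl(\frac2k\cdot2S\Bigr)^2\cdot32\,(2k+\log Y)=\frac{512}{k^2}\,S^2\,(2k+\log Y).
\]

By \eqref{post} and \eqref{hyp} with the extra factor $2$, we have $\E S(Z)^4\le3r^4$ and $\E Y(Z)\le e^{k+1}$. The latter gives $\mathbb P(\log Y(Z)>k+1+u)\le e^{-u}$ for $u\ge0$. So the $L^2$ norm of $2k+\log Y(Z)$ is at most $3k+1+\sqrt2\le5.5\,k$. Each real coordinate of $Z$ has variance $1/2$. The Gaussian Poincar\'e inequality and the Cauchy--Schwarz inequality now show that $T(Z)\in L^2$ and
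\[
\E\bigl(T(Z)-\E T(Z)\bigr)^2\le\tfrac12\,\E|\nabla T(Z)|^2\le256\cdot\sqrt3\cdot5.5\,\frac{r^2}k\le2500\,\frac{r^2}k.
\]
Applying \eqref{est} to the equivariant function $T-\E T(Z)$ proves (ii).

\emph{Step 5. Proof of \textup{(iii)}.} Here $\Phi(\xi)=\frac\varepsilon2|\xi|^2+\sum_jc_j(1-\cos\xi\cdot y_j)$. Let $\lambda'$ be the product of the Poisson laws with means $2c_1,\dots,2c_N$. For $z\in\mathbb N_0^N$ put $G_z(\xi)=e^{-\varepsilon|\xi|^2}\prod_j(\cos\xi\cdot y_j)^{z_j}$. Since $2\cos a\cos b=\cos(a-b)+\cos(a+b)$,
\[
\int G_z(\xi+\zeta)G_z(\xi)\,\lambda'(dz)=e^{-\Phi(\zeta)}e^{-\Phi(2\xi+\zeta)}.
\]
The integral of the last factor in $\xi$ does not depend on $\zeta$. After normalizing $\lambda'$, Lemma~\ref{wave} with $T=0$ gives
\[
\Delta(\mu,v)^2\le4\int(v\cdot\xi)^2e^{-\Phi(2\xi)}d\xi\Big/\int e^{-\Phi(2\xi)}d\xi.
\]
A change of variables completes the proof.
\end{proof}

\section{Proofs of the main theorems and of the examples}\label{s3}

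Theorem~\ref{th3} is Proposition~\ref{prop}(i) and (iii), applied to the law $\mu_t$ of $X_t$. In the remaining proofs we use the notation
\[
K=K(t),\qquad R=f^{-1}(\kappa K/t),\qquad\rho=g^{-1}(K/t).
\]
Thus $\Gamma(t)=R/\sqrt K$ and $\rho\le R\le e^K\rho$. If $K>1$, then $R=e^K\rho$, by continuity and the minimality of $K$.

\begin{proof}[Proof of Theorem~\ref{th1}]
Write $\psi=\Re\Phi$ and $v=x-y\ne0$.

\emph{Step 1. Proof of \textup{(i)}.} Let $R_j=f^{-1}(\kappa2^jK/t)$, so that $R_0=R$ and $R_j\to\infty$. For $j\ge1$, \eqref{KG} and $g^{-1}\le f^{-1}$ give $R_j\le e^{2^jK}g^{-1}(2^jK/t)\le e^{2^jK}R_{j-1}$. Therefore
\begin{equation}\label{chain}
R_j\le e^{2^{j+1}K}\rho,\qquad j\ge0.
\end{equation}
Let $V$ be the volume of the ball of radius $\rho$. On this ball $t\psi\le K$, while $t\psi\ge\kappa2^jK$ on the shell $R_j<|\xi|\le R_{j+1}$. So $D:=\int e^{-3t\psi/2}d\xi\ge Ve^{-3K/2}$ and, by \eqref{chain},
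\[
I:=\int_{|\xi|>R}\Bigl(\frac{|\xi|}R\Bigr)^4e^{-t\psi/4}d\xi\le V\sum_{j\ge0}e^{2^jK(4(d+4)-\kappa/4)}\le1.1\,Ve^{-2(d+4)K}.
\]
We only use the weaker bounds
\begin{equation}\label{weak}
D\ge0.8\,Ve^{-3K/2},\qquad I\le1.2\,Ve^{-2(d+4)K}.
\end{equation}
As $K\ge1$, they imply $I\le e^{-2(d+3)K}D$ and
\[
\int e^{-t\psi/4}d\xi\le Ve^{dK}+I\le2Ve^{dK}\le e^{(d+3)K}D.
\]
In particular $D<\infty$, and \eqref{hyp} holds for $\mu_t$ with $k=(d+3)K\ge4K$ and $r=|v|R$. Proposition~\ref{prop}(ii) gives $\Delta(\mu_t,v)\le50|v|\Gamma(t)$, which proves (i).

\emph{Step 2. The size of $K$ and $\rho$ in \textup{(ii)}.} We have $\log f^{-1}(s)\le A(1+s)$ for some constant $A$. Fix $\eta>0$. If $t$ is large, then for all $k\ge\eta t$,
\[
\log f^{-1}(\kappa k/t)-\log g^{-1}(k/t)\le A+A\kappa k/t-\log g^{-1}(\eta)\le k.
\]
Hence $K=o(t)$ and $R\to0$. Choosing $j$ with $\eta t\le2^jK<2\eta t$ in \eqref{chain}, we get $\rho\ge f^{-1}(\kappa\eta)e^{-4\eta t}$. Since $\eta$ is arbitrary, $\log(1/\rho)=o(t)$, and so $\Gamma(t)\ge e^{-o(t)}$.

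\emph{Step 3. Proof of \textup{(ii)}.} Some $\mu_t$ has a non-zero absolutely continuous part. The convolution of a bounded piece of its density with itself is continuous. So $\mu_{t_0}\ge a\lambda$ for some $t_0>0$, some $a\in(0,1)$ and a probability measure $\lambda$ with a $C_c^\infty$ density.

Suppose that \eqref{H} holds for $|\xi|\le r_0$. From $e^{-t_0\psi}\le1-a+a|\widehat\lambda|$ we see that $b:=\inf_{|\xi|\ge r_0}\psi(\xi)>0$. Put $\sigma=e^{-bt/(8(d+4))}$, and let $\widetilde\mu_t$ be the law with exponent $t\Phi(\xi)+\sigma^2|\xi|^2$. Apart from a piece of mass $(1-a)^{\lfloor t/t_0\rfloor}$, the measure $\mu_t$ has $\lambda$ as a convolution factor. Consequently,
\begin{equation}\label{err}
\|\mu_t-\widetilde\mu_t\|_{\var}\le2(1-a)^{\lfloor t/t_0\rfloor}+C\sigma=o(\Gamma(t)).
\end{equation}

We repeat Step 1 for $\widetilde\mu_t$. The lower bound for $D$ changes by a factor $1-o(1)$, and the part of $I$ over $|\xi|\le r_0$ is bounded as before. By Step 2, the remaining part of $I$ is at most
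\[
C\rho^{-4}e^{-bt/4}\sigma^{-d-4}=e^{-bt/8+o(t)}=o\bigl(Ve^{-2(d+4)K}\bigr).
\]
So \eqref{weak} holds for large $t$, and $\Delta(\widetilde\mu_t,v)\le50|v|\Gamma(t)$ for all $v$. Together with \eqref{err} this proves (ii).
\end{proof}

For Theorem~\ref{th2} we need jumps that make the symbol large over a long range of frequencies, while their sums remain sparse. A random choice works, as in the construction of expanders by Alon and Roichman \cite{AR}.

\begin{lemma}\label{sparse}
There are absolute constants $c_0\in(0,1)$ and $K_0>1$ such that for every $K\ge K_0$ one can find $u_1,\dots,u_N\in[0,1]$ with the following properties:

\textup{(a)} $\frac1N\sum_i(1-\cos\xi u_i)\ge\frac1{20}$ for $1\le|\xi|\le e^{K/2}$;

\textup{(b)} $\operatorname{dist}(\sum_ia_iu_i,\Z)\ge e^{-K/4}$ for all $a\in\Z^N$ with $0<\sum_i|a_i|\le c_0K$.
\end{lemma}

\begin{proof}
Take $N=\lceil800K\rceil$ independent uniform points. For $|\xi|\ge1$ the average in (a) has mean $1-\sin\xi/\xi\ge1-\sin1>3/20$. By Hoeffding's inequality, it is less than $1/10$ with probability at most $e^{-N/800}\le e^{-K}$. The average is even and $1$-Lipschitz in $\xi$. A grid of mesh $1/20$ therefore shows that (a) fails with probability at most $20e^{-K/2}$.

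For any $x\in(0,1)$, the number of vectors $a$ in (b) is at most $x^{-c_0K}\bigl(\frac{1+x}{1-x}\bigr)^N$. This is at most $e^{K/8}$ if first $x$ and then $c_0$ are chosen small. Each sum $\sum a_iu_i$ is uniformly distributed modulo $1$. So (b) fails with probability at most $2e^{-K/8}$.
\end{proof}

We enlarge $K_0$ so that $e^{K/4}>6\sqrt K$ for all $K\ge K_0$.

\begin{proof}[Proof of Theorem~\ref{th2}]
\emph{Step 1. Reduction to one dimension.} We will construct a real symbol $\psi$ on $\R$ with $cf(|\xi|)\le\psi(\xi)\le10g(|\xi|)$. For a suitable $\varepsilon=\varepsilon(d)\le1/10$ and the relevant times $t$, the law $\nu_t$ with exponent $\varepsilon t\psi$ will satisfy
\begin{equation}\label{goal}
\Delta(\nu_t,v)\ge c\,v\,\Gamma(t),\qquad0<v\le1/\Gamma(t).
\end{equation}
Then $\Phi(\xi)=\frac\varepsilon d\sum_{i=1}^d\psi(\xi_i)$ has the required properties, with a smaller $c$. Indeed, the bounds on $\Phi$ follow from $f(r/\sqrt d)\ge f(r)/d$. To get \eqref{low}, project onto a coordinate with $|x_i-y_i|\ge|x-y|/\sqrt d$; the law of this coordinate of $X_t$ is a convolution factor of $\nu_t$.

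\emph{Step 2. A reference symbol.} The function $\lambda\mapsto f(\sqrt\lambda)$ is quasi-concave, so it lies within a factor $2$ of its least concave majorant \cite[Chapter 2, Proposition 5.10]{BS}. That majorant is a linear function plus a mixture of the functions $\lambda\mapsto1\wedge s^2\lambda$. Thus there are $a\ge0$ and a measure $m$ on $(0,\infty)$ with
\begin{equation}\label{rep}
f(r)\le ar^2+\int(1\wedge s^2r^2)\,m(ds)\le2f(r),\qquad r\ge0.
\end{equation}
Note that $a=0$ if $f(r)=o(r^2)$ at infinity. Let $E_s(\xi)=s^2\xi^2/(1+s^2\xi^2)$. This is the symbol of a compound Poisson process of rate one with two-sided exponential jumps. The symbol $\psi_0(\xi)=a\xi^2+\int E_s(\xi)\,m(ds)$ lies between $f(|\xi|)/2$ and $2f(|\xi|)$.

For $\psi=\psi_0$, inequality \eqref{fourier} with $\xi=\Gamma(t)$ gives \eqref{goal} with $c=\frac12e^{-2tf(\Gamma(t))}$. Also $tf(\Gamma(t))\le\kappa K(t)$. This settles (i) if $K(t)\le K_0$. It settles (ii) if $t_nf(\Gamma(t_n))$ has a bounded subsequence. From now on we assume $K(t)>K_0$ in case (i), and $t_nf(\Gamma(t_n))\to\infty$ in case (ii); the latter forces $K(t_n)\to\infty$.

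\emph{Step 3. One block.} Fix $t$ with $K>K_0$, and put
\[
w=K/t=g(\rho)=f(R)/\kappa,\qquad L=e^{K/2}/R=e^{-K/2}/\rho.
\]
Taking $r=R$ in \eqref{rep} gives
\begin{equation}\label{mass}
R^2\Bigl(a+\int_{(0,1/R]}s^2\,m(ds)\Bigr)+m\bigl((1/R,\infty)\bigr)\le2\kappa w.
\end{equation}
With the points of Lemma~\ref{sparse}, let
\[
A(\xi):=wE_{1/R}(\xi)+\frac wN\sum_{i=1}^N(1-\cos Lu_i\xi).
\]
Then $A(\xi)\le3w(1\wedge L^2\xi^2)$. Moreover $A(\xi)\ge w/20$ for $|\xi|\ge1/L$: use Lemma~\ref{sparse}(a) if $|\xi|\le R$, and the first term if $|\xi|>R$.

Put $[\xi]=\frac2L|\sin\frac{L\xi}2|$. For a standard exponential variable $\tau$,
\[
1-E_s([\xi])=\E\exp\bigl(-2\tau(s/L)^2(1-\cos L\xi)\bigr).
\]
So $E_s([\xi])$ is the symbol of a compound Poisson process of rate at most one, with jumps in $L\Z$. For a Borel set $W\subset(1/R,\infty)$ define the block
\[
\Psi(\xi):=\int_WE_s([\xi])\,m(ds)+A(\xi).
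\]
By \eqref{mass}, it is a compound Poisson symbol of rate at most $(2\kappa+2)w$. We also have
\begin{equation}\label{block}
\frac1{40\kappa}\int_WE_s(\xi)\,m(ds)\le\Psi(\xi)\le\int_WE_s(\xi)\,m(ds)+3w(1\wedge L^2\xi^2).
\end{equation}
The upper bound follows from $[\xi]\le|\xi|$. For the lower bound, use $[\xi]\ge|\xi|/2$ if $|\xi|\le1/L$, and $A(\xi)\ge w/20\ge m(W)/(40\kappa)$ otherwise.

\emph{Step 4. Superposition.} In case (i) we use a single block, indexed by $n=1$, with $t_1=t$. In case (ii) a subscript $n$ refers to the time $t_n$. Write $j\prec n$ for $j<n$ if $t_n\to0$, and for $j>n$ if $t_n\to\infty$. We pass to a subsequence such that $K_n>K_0\vee n$ and
\begin{equation}\label{lac}
R_j<\rho_n,\qquad t_nw_j\le2^{-j},\qquad w_nL_n^2\le2^{-n}w_j/R_j^2\qquad\text{whenever }j\prec n.
\end{equation}

Such a subsequence can be chosen inductively. If $t_n\to0$, then $\rho_n\to\infty$ and $w_nL_n^2=e^{-K_n}g(\rho_n)/\rho_n^2\to0$. If $t_n\to\infty$, then $w_n\to0$ and $R_n\to0$, and it remains to see that $w_n/R_n^2=f(R_n)/(\kappa R_n^2)\to\infty$. This sequence is bounded away from zero, so
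\[
f(\Gamma(t_n))/\Gamma(t_n)^2=t_nf(\Gamma(t_n))\,w_n/R_n^2\to\infty.
\]
By monotonicity $f(r)/r^2\to\infty$ as $r\to0$, as required.

Define the disjoint sets $W_n=(1/R_n,\infty)\setminus\bigcup_{j\prec n}(1/R_j,\infty)$, and let $W_0$ be the rest of $(0,\infty)$. Let $\Psi_n$ be the block for $t_n$ and $W_n$, and put
\[
\psi(\xi):=a\xi^2+\int_{W_0}E_s(\xi)\,m(ds)+\sum_{n\ge1}\Psi_n(\xi).
\]
With $r=|\xi|$, \eqref{block} gives
\[
\frac{f(r)}{80\kappa}\le\psi(\xi)\le2f(r)+3\sum_nw_n(1\wedge L_n^2r^2).
\]
If $\rho_n\ge r$, then $w_nL_n^2r^2=e^{-K_n}g(\rho_n)r^2/\rho_n^2\le e^{-n}g(r)$. If there are indices with $\rho_n<r$, let $n$ be the largest of them in the order $\prec$. By \eqref{lac}, their weights add up to at most $w_n+1/t_n\le2w_n\le2g(r)$. Altogether $\psi(\xi)\le10g(r)$. So the series converges and is continuous at zero, and $\psi$ is a symbol.

\emph{Step 5. The lower bound.} Fix $n$. We drop it from $t,K,R,L,w$ and put $\sigma=1/\Gamma(t)=\sqrt K/R$. Splitting the symbol, we write a random variable with law $\nu_t$ as a sum of four independent terms.
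\begin{enumerate}
\item The blocks $j\prec n$. By \eqref{lac}, this term is non-zero with probability at most $\varepsilon(2\kappa+2)$.
\item The integral over $W_n$ in $\Psi_n$. This term takes values in $L\Z$.
\item The jumps $\pm Lu_i$ of $\Psi_n$. Their number has mean $\varepsilon K$, so it exceeds $c_0K/2$ with probability at most $2\varepsilon/c_0$.
\item The remainder $Y$. The sets $W_0$ and $W_j$, $n\prec j$, lie in $(0,1/R]$. By \eqref{mass}, \eqref{block} and \eqref{lac}, the remaining part of $\psi$ is at most
\[
\xi^2\Bigl(a+\int_{(0,1/R]}s^2\,m(ds)+\frac w{R^2}+3\sum_{j:\,n\prec j}w_jL_j^2\Bigr)\le(2\kappa+4)\frac{w\xi^2}{R^2}.
\]
Hence $\E Y^2\le2\varepsilon(2\kappa+4)\sigma^2$ and $\mathbb P(|Y|>\sigma)\le2\varepsilon(2\kappa+4)$.
\end{enumerate}
Choose $\varepsilon=\varepsilon(d)$ so small that the three exceptional probabilities add up to at most $1/4$. Then $\nu_t(B)\ge3/4$, where
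\[
B=\Lambda+[-\sigma,\sigma],\qquad\Lambda=L\Z+\Bigl\{L\sum_ia_iu_i:\ a_i\in\Z,\ \sum_i|a_i|\le c_0K/2\Bigr\}.
\]
By Lemma~\ref{sparse}(b), distinct points of $\Lambda$ are at distance at least $Le^{-K/4}=e^{K/4}/R>6\sigma$. So for $3\sigma\le h\le4\sigma$ the sets $B$ and $B-h$ are disjoint, and
\[
\Delta(\nu_t,h)\ge2\bigl(\nu_t(B)-\nu_t(B-h)\bigr)\ge1.
\]
Given $0<v\le\sigma$, choose an integer $\ell$ with $3\sigma\le\ell v\le4\sigma$. Subadditivity gives $\Delta(\nu_t,v)\ge1/\ell\ge v\,\Gamma(t)/4$, which is \eqref{goal}.
\end{proof}

It remains to verify the examples.

\begin{proof}[Proof of Example~\ref{ex1}]
In each case $f(r)=cr^\alpha$ in the relevant range, so that
\[
\Gamma(t)\asymp t^{-1/\alpha}K(t)^{1/\alpha-1/2}.
\]

(a) The zeros of $\Re\Phi$ form a bounded subgroup of $\R^d$, so $\Re\Phi>0$ away from the origin. Every symbol is $O(|\xi|^2)$ at infinity. Hence \eqref{H} holds on $\R^d$ with profiles that equal $cr^\alpha$ and $Cr^2$ for large $r$. For small $t$, the inequality in \eqref{KG} reads $C'(k/t)^{1/\alpha-1/2}\le e^k$. So $K(t)\asymp\log(1/t)$, and Theorem~\ref{th1}(i) applies.

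(b) We may assume $\beta<\alpha$. The moment condition gives $\Re\Phi(\xi)\le C|\xi|^\beta$ near zero. Take $f(r)=cr^\alpha$ and $g(r)=C(r^\beta\vee r^\alpha)$. For small $k/t$, the inequality in \eqref{KG} reads $C'(t/k)^{1/\beta-1/\alpha}\le e^k$. Since $K(t)=o(t)$, we get $K(t)\asymp\log t$, and Theorem~\ref{th1}(ii) applies.

(c) Apply Theorem~\ref{th2}(ii) with $f(r)=r^\alpha$, and with $g(r)=r^\alpha\vee r^2$ or $g(r)=r^\beta\vee r^\alpha$, respectively. In the second case the bound $\Phi(\xi)\le|\xi|^\beta$ near zero implies that $X_1$ has all moments of order less than $\beta$.

For the last claim, let $g(r)=(\log(1/r))^{-\gamma}$ for small $r$, continued by a multiple of $r^\alpha$. For small $k/t$, the inequality in \eqref{KG} becomes $\alpha^{-1}\log(\kappa k/t)+(t/k)^{1/\gamma}\le k$. Thus $K(t)\asymp t^{1/(1+\gamma)}$ and
\[
\Gamma(t)\asymp t^{-1/\alpha+(1/\alpha-1/2)/(1+\gamma)}.
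\]
The exponent tends to $-1/2$ as $\gamma\to0$, and Theorem~\ref{th2}(ii) gives the claim.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex2}]
For small $s$ we can take $f^{-1}(s)=\exp(-(c_1/s)^{1/\gamma})$ and $g^{-1}(s)=\exp(-(c_2/s)^{1/\gamma})$, with $c_1\le c_2$. For small $k/t$, the inequality in \eqref{KG} then reads
\[
\bigl(c_2^{1/\gamma}-(c_1/\kappa)^{1/\gamma}\bigr)(t/k)^{1/\gamma}\le k.
\]
So $K(t)\asymp t^{1/(1+\gamma)}$ and $\Gamma(t)\le\exp(-ct^{1/(1+\gamma)})$. Theorem~\ref{th1}(ii) gives the upper bound for $\Delta_t(x,y)$. The lower bound is \eqref{fourier} with $\xi$ parallel to $x-y$ and $|\xi|=\exp(-t^{1/(1+\gamma)})$.
\end{proof}

\end{document}
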